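\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Leb}{Leb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollaryB}{Corollary B}
\theoremstyle{definition}
\newtheorem{defs}[thm]{Definition}

\title[Generic unique ergodicity without renormalization]{Generic unique ergodicity of infinite-type interval exchange transformations without renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Fougeron and Schmidhuber that, for a proper and irreducible tail-reversing permutation, the uniquely ergodic length vectors contain a dense $G_\delta$ subset of the $\ell^1$-simplex. The proof takes weak limits of invariant measures near explicit finite-type interval exchanges with lengths in $\Q(\sqrt2)$. It uses neither Rauzy--Veech induction nor any theorem on finite-type interval exchanges, and it applies to every irreducible pair of orders on a countable alphabet.
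\end{abstract}

\maketitle

\section{Introduction}

An \textit{interval exchange transformation} (IET) cuts $[0,1]$ into countably many intervals and rearranges them by translations. It is of \textit{finite-type} if there are finitely many intervals, and of \textit{infinite-type} otherwise. It is described by a \textit{permutation} $\Pi$, which records the order of the intervals before and after the exchange, and by a vector $\lambda$ in the simplex $\Delta$ of positive lengths with sum one. Every IET preserves Lebesgue measure, and it is \textit{uniquely ergodic} if it preserves no other Borel probability measure.

Fougeron and Schmidhuber \cite{FS} proved that unique ergodicity is topologically generic for proper and irreducible \textit{tail-reversing} permutations, the simplest of which puts an infinite sequence of intervals in the opposite order. The purpose of this paper is to derive their theorem directly from basic measure theory and Baire's theorem.

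\subsection*{Relation to previous works}
For finite-type IETs, topological genericity is due to Keane and Rauzy \cite{KR}, and the almost-everywhere statement to Masur \cite{Masur} and Veech \cite{Veech}. The proof in \cite{FS} extends Rauzy--Veech induction to infinite-type IETs, proves a minimality criterion and a conjugacy theorem, and identifies the invariant measures with an intersection of nested simplices. It then constructs paths in infinite Rauzy diagrams along which these simplices shrink, using either \cite{KR} or estimates in the Hilbert metric. From that proof we keep the idea of approximating $\lambda$ by finitely supported vectors. Building a dense $G_\delta$ set from neighbourhoods of such degenerate parameters is also the scheme of M\'alaga Sabogal and Troubetzkoy \cite{MT} for infinite translation surfaces.

Our two tools have precedents as well. We view an invariant measure as a measure with equal marginals on a closed relation, as in Miller and Akin \cite{MA}. Passing to a weak limit for a discontinuous map by excluding atoms at its discontinuities is a known method; see Pires \cite{Pires} and Kryzhevich \cite{Kry}. The use of quadratic lengths, and of gaps of order $1/n$ between discontinuities, to obtain unique ergodicity goes back to Boshernitzan \cite{Bos85,Bos88}. In particular Proposition~\ref{prop:ue} below is not new: it follows from \cite{Bos88} and Keane's minimality criterion \cite{Keane}. We give a direct proof of it.

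\subsection{Content of the paper}
For us a permutation is any pair of total orders on a countable alphabet. It is \textit{irreducible} if the two orders have no common initial segment apart from the empty set and the whole alphabet.

\begin{theoremA}
Let $\Pi$ be an irreducible permutation. There is a dense $G_\delta$ subset of $\Delta$, for the $\ell^1$-topology, on which $T_{(\Pi,\lambda)}$ is uniquely ergodic.
\end{theoremA}

The main theorem of \cite{FS} is a special case (see Section~\ref{sec:tail}).

\begin{corollaryB}[{\cite[Theorem B]{FS}}]
The conclusion of Theorem A holds for every proper and irreducible tail-reversing permutation.
\end{corollaryB}

Theorem A requires neither properness nor reversed tails, and it allows the singularities to have infinitely many accumulation points. For a finite alphabet it recovers the genericity theorem of Keane and Rauzy. Irreducibility is necessary, since a nontrivial common initial segment gives an invariant subinterval for every $\lambda$. The other results of \cite{FS}, which are criteria for individual IETs in terms of the induction, are not treated here.

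The proof has two steps. In Section~\ref{sec:models} we write down a dense family of finitely supported vectors with entries in $\Q(\sqrt2)$, which we call \textit{models}, and show that they are uniquely ergodic. They are chosen so that the coefficient of $\sqrt2$ increases along orbits. In Section~\ref{sec:generic} we let $\lambda$ tend to a model. All but finitely many intervals then collapse to points, and the danger is that invariant measures concentrate on them. The increasing coefficient rules this out inside $(0,1)$, and Baire's theorem finishes the proof.

\section{Preliminaries}
We fix notation, allowing some lengths to vanish, and prove the one combinatorial fact that we need.

\subsection{Interval exchange transformations}

\subsubsection{Combinatorial and length data}
Let $\cA$ be a finite or countably infinite alphabet with at least two letters, and fix a permutation $\Pi=(<_t,<_b)$, consisting of a \textit{top} and a \textit{bottom} total order on $\cA$. Equip
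\[
\overline\Delta=\Big\{\lambda\in\R_{\ge0}^{\cA} : \sum_{\alpha}\lambda_\alpha=1\Big\}
\qquad\text{and}\qquad
\Delta=\overline\Delta\cap\R_{>0}^{\cA}
\]
with the $\ell^1$-metric. The set $\Delta$ is a dense $G_\delta$ in the complete space $\overline\Delta$, so it is a Baire space. For $\lambda\in\overline\Delta$, $\alpha\in\cA$ and $u\in[0,1]$, put
\begin{equation}\label{eq:param}
x_{\alpha,u}(\lambda)=u\lambda_\alpha+\sum_{\beta<_t\alpha}\lambda_\beta,
\qquad
y_{\alpha,u}(\lambda)=u\lambda_\alpha+\sum_{\beta<_b\alpha}\lambda_\beta.
\end{equation}
If $\lambda_\alpha>0$ and $u$ ranges over $(0,1)$, these points trace out the open \textit{top} and \textit{bottom intervals} labelled by $\alpha$. The IET $T_\lambda=T_{(\Pi,\lambda)}$ is defined on the union of the top intervals by $x_{\alpha,u}(\lambda)\mapsto y_{\alpha,u}(\lambda)$. The complements in $[0,1]$ of the top and of the bottom intervals are the sets $\cS^t$ and $\cS^b$ of \textit{top} and \textit{bottom singularities}. Both contain $0$ and $1$ and have Lebesgue measure zero.

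\subsubsection{Invariant measures}
A finite Borel measure $\mu$ on $[0,1]$ is \textit{invariant} if $\mu(T_\lambda^{-1}B)=\mu(B)$ for every Borel set $B\subset[0,1]$. Lebesgue measure $\Leb$ is invariant. Taking $B=[0,1]$ shows that an invariant measure vanishes on $\cS^t$. In particular it has no atom at $0$ or $1$.

\subsection{Irreducibility}

\subsubsection{Tail-reversing permutations}\label{sec:tail}
In a tail-reversing permutation \cite[Section 4.1]{FS}, the alphabet is divided into finitely many \textit{groups}, each made of letters that are consecutive in both orders. A group is either a single letter or an infinite sequence on which the two orders are opposite. Irreducibility in \cite{FS} means that the finite permutation of the groups is irreducible.

This implies irreducibility in our sense. Indeed, if $E$ is a common initial segment, $\alpha\in E$ and $\beta\notin E$, then $\alpha$ precedes $\beta$ in both orders, so they lie in different groups. Thus $E$ is a union of groups, and hence is empty or equal to $\cA$. Corollary B therefore follows from Theorem A.

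\subsubsection{Finite subalphabets}
From now on $\Pi$ is irreducible.

\begin{lem}\label{lem:finite}
Every finite subset of $\cA$ lies in a finite set $F$ such that the restriction of $\Pi$ to $F$ is irreducible.
\end{lem}

\begin{proof}
Join two letters by an edge when the two orders disagree on them. Let $C$ be a connected component and let $\beta\notin C$. Each letter of $C$ either precedes $\beta$ in both orders or follows it in both. No edge joins letters of these two kinds, so only one kind occurs. Hence, if $L$ is the set of letters preceding all of $C$ in both orders, then $L$ and $L\cup C$ are common initial segments. Irreducibility gives $L=\varnothing$ and $C=\cA$.

The graph is therefore connected, and every finite set lies in a finite connected set $F$. No edge joins a common initial segment of $F$ to the rest of $F$, so $\Pi$ is irreducible on $F$.
\end{proof}

\section{Finite-type models}\label{sec:models}
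We define the models, show that they are dense, and prove that they are uniquely ergodic.

\subsection{Definition and density}
Let $K=\Q(\sqrt2)$ and define the $\Q$-linear map $\varphi\colon K\to\Q$ by $\varphi(a+b\sqrt2)=b$.

\begin{defs}\label{def:model}
A vector $\theta\in\overline\Delta$ is a \textit{model} if its entries lie in $K$, its support is finite with at least two letters, and the singularities of $T_\theta$ satisfy
\[
\varphi<0\ \text{ on }\cS^t\setminus\{0,1\},
\qquad
\varphi>0\ \text{ on }\cS^b\setminus\{0,1\}.
\]
\end{defs}

For a model $\theta$, write $T_\theta(x)=x+t_\alpha$ on the top interval labelled by $\alpha$. At least one endpoint $p$ of this interval lies in $(0,1)$, and $t_\alpha=q-p$ for the corresponding endpoint $q$ of the bottom interval. Since $\varphi(p)<0\le\varphi(q)$, we get
\begin{equation}\label{eq:drift}
\varphi(t_\alpha)>0\qquad\text{whenever }\theta_\alpha>0.
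\end{equation}

\begin{lem}\label{lem:dense}
The models are dense in $\overline\Delta$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:finite}, it suffices to approximate a rational vector $r\in\overline\Delta$ whose support is a finite set $F$ of $d\ge2$ letters on which $\Pi$ is irreducible. Let $\pi_t,\pi_b\colon F\to\{1,\dots,d\}$ be the ranks in the two orders. Put $v=\pi_t-\pi_b$ on $F$ and $v=0$ elsewhere. (Up to sign, this is the usual suspension vector of a finite-type permutation; see \cite{Yoccoz}.) The entries of $v$ sum to zero, so for small rational $s>0$ the vector
\[
\theta=r+s\sqrt2\,v
\]
lies in $\overline\Delta$ and has support $F$.

A top singularity of $T_\theta$ in $(0,1)$ has the form $p=\sum_{\alpha\in E}\theta_\alpha$, where $\pi_t(E)=\{1,\dots,k\}$ and $0<k<d$. By irreducibility $\pi_b(E)$ is a different set of $k$ positive integers, so it has a larger sum. Hence $\varphi(p)=s\sum_{\alpha\in E}v_\alpha<0$. Exchanging the two orders gives the opposite sign for bottom singularities. Thus $\theta$ is a model, and $\theta\to r$ as $s\to0$.
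\end{proof}

\subsection{Unique ergodicity of models}
Fix a model $\theta$ and write $T=T_\theta$. We first show that every short interval is a floor of a tall tower.

\begin{lem}\label{lem:tower}
There is $c>0$ with the following property. For every $n\ge1$ and every open interval $J\subset(0,1)$ of length $c/n$, one of the two families
\[
J,\ TJ,\ \dots,\ T^{n-1}J
\qquad\text{or}\qquad
J,\ T^{-1}J,\ \dots,\ T^{-(n-1)}J
\]
consists of $n$ pairwise disjoint translates of $J$.
\end{lem}

\begin{proof}
Let $\cS=\cS^t\cup\cS^b$, and write $z'$ for the Galois conjugate of $z\in K$. Choose an integer $N\ge1$ with $N\cS\subset\Z[\sqrt2]$ and $|p'|\le N$ for all $p\in\cS$. If $z\ne0$ is a sum of at most $4n$ elements of $\pm\cS$, then $N^2zz'$ is a nonzero integer and $|z'|\le4nN$. Therefore
\begin{equation}\label{eq:liouville}
|z|\ge c/n,\qquad\text{where } c=1/(4N^3).
\end{equation}
Recall that each $t_\alpha$ is a sum of two elements of $\pm\cS$.

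The forward images of $J$ remain translates of $J$ inside $(0,1)$ until one of them meets $\cS^t$. If this happens before time $n$, then $J$ contains a point $x=p-\sigma$, where $p\in\cS^t\setminus\{0,1\}$ and $\sigma$ is a possibly empty sum of fewer than $n$ of the $t_\alpha$. Likewise, if a backward image meets $\cS^b$ before time $n$, then $J$ contains a point $y=q+\tau$, where $q\in\cS^b\setminus\{0,1\}$ and $\tau$ is another such sum. If both happened, Definition~\ref{def:model} and \eqref{eq:drift} would give $\varphi(x)<0<\varphi(y)$. Then $0<|y-x|<c/n$, contradicting \eqref{eq:liouville}.

So one of the two families consists of translates of $J$. Any two of its members differ by a nonempty sum of fewer than $n$ of the $t_\alpha$. This sum is nonzero by \eqref{eq:drift}, so its absolute value is at least $c/n$ by \eqref{eq:liouville}, and the two members are disjoint.
\end{proof}

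\begin{prop}\label{prop:ue}
The IET $T$ is uniquely ergodic.
\end{prop}

\begin{proof}
\textbf{Lebesgue measure is ergodic.} Suppose that $A$ is an invariant set with $0<\Leb(A)<1$. Choose a finite union of intervals $B$ with $\Leb(A\triangle B)<c/4$, and let $m$ be its number of endpoints. By the Lebesgue density theorem, for large $n$ the set $A$ fills more than half of one interval of length $c/n$ in $(0,1)$ and less than half of another. Sliding the first to the second, we find an open interval $J$ of length $c/n$ of which $A$ fills exactly half.

By invariance, $A$ fills exactly half of each of the $n$ disjoint intervals given by Lemma~\ref{lem:tower}. At least $n-m$ of them are contained in $B$ or disjoint from $B$. Hence
\[
\frac c4>\Leb(A\triangle B)\ge(n-m)\frac{c}{2n},
\]
which is false for $n\ge2m$.

\textbf{There is no other invariant measure.} Let $\mu$ be an invariant probability measure. Lemma~\ref{lem:tower} gives $\mu(J)\le1/n$ for every open interval $J\subset(0,1)$ of length $c/n$. An interval $I\subset(0,1)$ is covered by at most $n\Leb(I)/c+2$ such intervals, and letting $n\to\infty$ gives $\mu(I)\le\Leb(I)/c$. As $\mu(\{0,1\})=0$, the measure $\mu$ is absolutely continuous. Its density is invariant, because $T$ is invertible almost everywhere and preserves $\Leb$. By ergodicity the density is constant.
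\end{proof}

\section{Genericity of unique ergodicity}\label{sec:generic}
We now control the invariant measures of all IETs close to a model, and deduce Theorem A. We test measures against the space
\[
V=\Big\{f\in C([0,1]) : f(0)=f(1)=\int_0^1 f(x)\,dx=0\Big\}.
\]
These functions do not see mass that drifts to $0$ or $1$, which is why no properness assumption will be needed.

\subsection{Invariant measures near a model}

\begin{prop}\label{prop:limit}
Let $\lambda^n\in\Delta$ converge to a model $\theta$, and let $\mu_n$ be a $T_{\lambda^n}$-invariant probability measure. Then $\int f\,d\mu_n\to0$ for every $f\in V$.
\end{prop}

\begin{proof}
Let $\nu_n$ be the image of $\mu_n$ under $x\mapsto(x,T_{\lambda^n}x)$. It is a probability measure on $[0,1]^2$ with both marginals equal to $\mu_n$. By weak compactness it suffices to treat the case where $\nu_n$ converges weakly to some $\nu$. Both marginals of $\nu$ are then equal to $\mu=\lim\mu_n$, and we must show that $\int f\,d\mu=0$. Let $\cS^t,\cS^b$ be the singularities of $T_\theta$, and consider the compact set
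\[
\Gamma=\operatorname{graph}(T_\theta)\cup(\cS^t\times\cS^b).
\]

\textbf{The measure $\nu$ is carried by $\Gamma$.} A point of the graph of $T_{\lambda^n}$ has the form $(x_{\alpha,u}(\lambda^n),y_{\alpha,u}(\lambda^n))$ with $0<u<1$. By \eqref{eq:param}, replacing $\lambda^n$ by $\theta$ moves each coordinate by at most $\|\lambda^n-\theta\|_1$. The new point lies on the graph of $T_\theta$ if $\theta_\alpha>0$, and in $\cS^t\times\cS^b$ if $\theta_\alpha=0$. So $\nu_n$ is carried by the points within distance $\|\lambda^n-\theta\|_1$ of $\Gamma$ in the maximum norm, and $\nu(\Gamma)=1$.

\textbf{The measure $\mu$ vanishes on $K\cap(0,1)$.} For $(x,y)\in\Gamma$ we have $y-x\in K$, so $x\in K$ if and only if $y\in K$. Define a bounded Borel function by $g=\arctan\circ\,\varphi$ on $K$ and $g=0$ elsewhere. By Definition~\ref{def:model} and \eqref{eq:drift}, we have $g(y)\ge g(x)$ for all $(x,y)\in\Gamma$, with strict inequality when $x\in K\cap(0,1)$. But the marginals of $\nu$ agree, so
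\[
\int\big(g(y)-g(x)\big)\,d\nu(x,y)=0.
\]
Hence $\mu(K\cap(0,1))=0$.

\textbf{Outside $K$, the measure $\mu$ is a multiple of $\Leb$.} The points of $\Gamma$ with a coordinate outside $K$ are exactly the points $(x,T_\theta x)$ with $x\notin K$. For every Borel set $B$ we therefore have
\[
\mu(B\setminus K)=\nu\{y\in B\setminus K\}=\nu\{x\in (T_\theta^{-1}B)\setminus K\}=\mu\big((T_\theta^{-1}B)\setminus K\big).
\]
Thus the restriction of $\mu$ to $[0,1]\setminus K$ is $T_\theta$-invariant. By Proposition~\ref{prop:ue} it is a multiple of $\Leb$, possibly zero.

Altogether $\mu$ is a linear combination of $\Leb$, $\delta_0$ and $\delta_1$, each of which vanishes on $V$.
\end{proof}

\subsection{Proof of Theorem A}

\begin{proof}
Let $(f_k)_{k\in\N}$ be dense in $V$ for the uniform norm. Let $U_k$ be the interior in $\Delta$ of the set
\[
\Big\{\lambda\in\Delta : \Big|\int f_k\,d\mu\Big|\le1\text{ for every $T_\lambda$-invariant probability measure }\mu\Big\}.
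\]
By Proposition~\ref{prop:limit}, every model has an open neighbourhood $W$ in $\overline\Delta$ with $W\cap\Delta\subset U_k$. As $\Delta$ is dense in $\overline\Delta$, the closure of $U_k$ in $\overline\Delta$ contains every model, so $U_k$ is dense by Lemma~\ref{lem:dense}. By Baire's theorem, $\mathcal G=\bigcap_kU_k$ is a dense $G_\delta$ subset of $\Delta$.

Let $\lambda\in\mathcal G$ and let $\mu$ be a $T_\lambda$-invariant probability measure. The continuous linear form $f\mapsto\int f\,d\mu$ is bounded by $1$ on a dense subset of the vector space $V$, so it vanishes on $V$. Since $V$ is the common kernel of $\Leb$, $\delta_0$ and $\delta_1$, the measure $\mu$ is a linear combination of these three. An invariant measure has no atom at $0$ or $1$, so $\mu=\Leb$.
\end{proof}

\begin{thebibliography}{Bos88}

\bibitem[Bos85]{Bos85}
M.~Boshernitzan, A condition for minimal interval exchange maps to be uniquely ergodic, \textit{Duke Math. J.} 52 (1985), 723--752.

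\bibitem[Bos88]{Bos88}
M.~Boshernitzan, Rank two interval exchange transformations, \textit{Ergodic Theory Dynam. Systems} 8 (1988), 379--394.

\bibitem[FS26]{FS}
C.~Fougeron and S.~Schmidhuber, Rauzy-Veech induction for infinite-type interval exchange transformations, arXiv:2606.30629 (2026).

\bibitem[Kea75]{Keane}
M.~Keane, Interval exchange transformations, \textit{Math. Z.} 141 (1975), 25--31.

\bibitem[KR80]{KR}
M.~Keane and G.~Rauzy, Stricte ergodicit\'e des \'echanges d'intervalles, \textit{Math. Z.} 174 (1980), 203--212.

\bibitem[Kry18]{Kry}
S.~Kryzhevich, Invariant measures for interval translations and some other piecewise continuous maps, arXiv:1812.04534 (2018).

\bibitem[MT19]{MT}
A.~M\'alaga Sabogal and S.~Troubetzkoy, Unique ergodicity for infinite area translation surfaces, arXiv:1908.04019 (2019).

\bibitem[Mas82]{Masur}
H.~Masur, Interval exchange transformations and measured foliations, \textit{Ann. of Math.} 115 (1982), 169--200.

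\bibitem[MA99]{MA}
W.~Miller and E.~Akin, Invariant measures for set-valued dynamical systems, \textit{Trans. Amer. Math. Soc.} 351 (1999), 1203--1225.

\bibitem[Pir16]{Pires}
B.~Pires, Invariant measures for piecewise continuous maps, arXiv:1603.02542 (2016).

\bibitem[Vee82]{Veech}
W.~A.~Veech, Gauss measures for transformations on the space of interval exchange maps, \textit{Ann. of Math.} 115 (1982), 201--242.

\bibitem[Yoc05]{Yoccoz}
J.-C.~Yoccoz, \textit{\'Echanges d'intervalles}, lecture notes, Coll\`ege de France, 2005.

\end{thebibliography}

\end{document}
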